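\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ad}{\operatorname{ad}}
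\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}
\title{Delocalization and amplification of waves\\ in time dependent randomly layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transport of wave energy in a randomly layered medium that changes in time. The wave speed fluctuates with small amplitude $\ep$ on the scale of the wavelength, so a static medium would trap the waves within a distance of order $\ep^{-2}$. Slow changes of the medium are known to leave the front of a pulse unaffected. We prove that they destroy localization as soon as the correlation time $T$ is shorter, by any power of $\ep$, than the mean scattering time $\ep^{-2}$. The mean energy then solves a radiative transfer equation at times of order $\ep^{-2}$, and it diffuses at longer times. At times of order $T^2\ep^{-2}$, which can be almost the cube of the scattering time, the wave action solves a Fokker--Planck equation in range and frequency, and the energy is amplified exponentially. If $T$ exceeds the scattering time by a power of $\ep$, the medium acts as a static one over the scattering time. We also derive a radiative transfer equation with parametric gain for media that change during one period of the wave. The results are obtained from the exact wave equation, with no Markov or Gaussian assumption.
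\end{abstract}

\section{Introduction}
We consider a pulse at normal incidence in a layered medium whose wave speed is a random function of time $t$ and range $z$. The fluctuations have small amplitude $\ep$, and their correlation length is comparable to the wavelength. In units of the wavelength and the period, scattering becomes significant at distances and times of order $\ep^{-2}$. The remaining parameter is the correlation time $T$ of the medium. We ask where the energy of the pulse goes, and how much of it there is, after one or many scattering times.

For static layers the answer has two parts \cite{AKPPW,FGPS}. The front of the pulse keeps a deterministic shape and fades, as predicted by O'Doherty and Anstey \cite{ODA}. The energy that leaves the front is localized: interference confines it to a region of size $\ep^{-2}$. Since the localization length is comparable to the mean free path, static layered media have no diffusive regime, and radiative transfer does not describe multiple scattering in them.

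Borcea and S{\o}lna \cite{BS} extended the first part to time dependent media. They showed that the front does not feel slow changes of the medium, and that rapid changes can amplify it. The front, however, keeps almost none of the energy after a few scattering times in a slowly changing medium. For the rest of the wave field, Frankenthal and Beran \cite{FB} obtained closed moment equations when $T$ is small compared with the scattering time. Their derivation is formal. As noted in \cite{BS}, it assumes an independence between the waves and the medium that is hard to justify.

The main result of this paper describes the mean energy of the whole wave field. If $1\ll T\ll\ep^{-2}$, with separation by arbitrary powers of $\ep$, there are three stages:
\begin{center}
\begin{tabular}{ll}
$t\sim\ep^{-2}$ & two-stream radiative transfer;\\
$\ep^{-2}\ll t\ll T^2\ep^{-2}$ & diffusion in range, far beyond the static localization length;\\
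$t\sim T^2\ep^{-2}$ & diffusion in range and frequency, with exponential gain of energy.
\end{tabular}
\end{center}
Thus slow fluctuations that are invisible to the front both release and amplify the waves behind it. We also treat $T\sim1$, where the medium varies on the scale of the pulse in both variables. In that regime the equation for the front in \cite{BS} was solved only for special media.

Radiative transfer has been derived for Schr\"odinger equations with time dependent potentials that are Markovian \cite{BPR} or decorrelate on the microscopic time scale \cite{PV}. Diffusion is known for lattice Schr\"odinger equations with Markov potentials \cite{KS}, even in the presence of a localizing static potential \cite{Sch}. For static media in higher dimensions we mention the kinetic limit of lattice waves \cite{LS} and the diffusive limits \cite{ESY,Her}. These works use a conserved positive norm. Our equation has none, and its random term contains the highest derivatives. Classical waves in time dependent random media have been analyzed in a forward scattering regime \cite{BGS}, and in media that depend on time only \cite{CCPS,Gar}, where the Fourier modes decouple. Amplification by random Doppler shifts is Fermi's mechanism \cite{Fermi}, and its description by diffusion in frequency is familiar from Kompaneets \cite{Kom}. We know of no earlier rigorous derivation of any of the three stages for the wave equation in time dependent layered media.

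The proof starts from an idea of Black, Drogin and Hern\'andez \cite{BDH}: matrix concentration gives square root cancellation in the Born series, in operator norm. We use it over one correlation time, to construct an exact change of unknown after which each scattering event shifts the frequency by $O(1/T)$. We then write the Nakajima--Zwanzig equation \cite{Nak,Zw} for the second moment. The key estimate bounds all corrections to radiative transfer by a small multiple of the Dirichlet form of the transfer equation. It plays the role of a sector condition \cite{KLO}, and it is the reason why errors do not accumulate over the $T^2$ scattering events.

Section \ref{s:form} gives the model and the scaling. The results are stated in section \ref{s:res} and proved in section \ref{s:proof}. Section \ref{s:sum} is a summary, and the technical estimates are in the appendices.

\section{Formulation of the problem}\label{s:form}
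With constant density, the acoustic system of \cite{BS,FB} reduces to the following equation for the displacement:
\begin{equation}\label{wave}
\partial_t^2u=\partial_z\big(c^2(t,z)\,\partial_zu\big),\qquad u(0,z)=u_0(z),\quad \partial_tu(0,z)=u_1'(z).
\end{equation}
Here $z\in\RR$, and $u_0,u_1\in C_c^\infty(\RR)$ are real and not both zero. The medium fills the line, and
\begin{equation}\label{speed}
c^2(t,z)=1+\ep\mu(\delta t,z),\qquad \delta=1/T .
\end{equation}
The right and left going waves $w_\pm=(\partial_zu\mp\partial_tu)/2$ form a vector $w$ that satisfies
\begin{equation}\label{sys}
\partial_tw=-iHMw,\qquad H=\Sigma D,\quad M=1+\frac\ep2\mu(\delta t,z)\sE,
\end{equation}
where $D=-i\partial_z$, $\Sigma=\operatorname{diag}(1,-1)$, and $\sE$ is the $2\times2$ matrix of ones. Note that $\int w\,dz=0$. The energy is
\begin{equation}\label{energy}
\cE(t)=\int w^*Mw\,dz,\qquad \cE'(t)=\int w^*(\partial_tM)w\,dz=O(\ep\delta)\,\cE(t).
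\end{equation}

\subsection{Random model of the fluctuations}
Let $\Xi$ be a white noise or a homogeneous marked Poisson process in the plane. We take $\mu(t,z)$ to be a fixed measurable function of the translate of $\Xi$ by $(t,z)$, so that $\mu$ is stationary. Its autocorrelation and power spectral density are
\[
\Phi(t,z)=\EE[\mu(t,z)\mu(0,0)],\qquad S(\Omega,K)=\iint\Phi(t,z)e^{i\Omega t-iKz}\,dt\,dz\ge0 .
\]
We assume the following throughout.
\begin{enumerate}
\item[(A1)] $\mu(t,z)$ depends only on the noise in the open unit square centered at $(t,z)$.
\item[(A2)] $\mu$ is centered and smooth. It has a deterministic bound, and so does each derivative.
\item[(A3)] Reflecting $\Xi$ by $z\mapsto-z$ changes $\mu(t,z)$ into $\mu(t,-z)$.
\item[(A4)] $S(0,K)>0$ for all $K\in\RR$.
\end{enumerate}
By (A1)--(A3), $S$ is a Schwartz function that is even in each variable. Assumption (A3) says that the medium has no preferred direction of motion, and (A4) that every frequency is scattered. For an example, center the indicator of a union of small squares placed at Poisson points. Then convolve it with a mollifier of small support that is even in each variable and has a nowhere vanishing Fourier transform.

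In \cite{BS} it is $1/c$ that equals $1+\ep\mu$. After a change of the time unit by $1+O(\ep^2)$, this is \eqref{speed} with a centered field $-2\mu+O(\ep)$. Our estimates are uniform for such families, so the results hold for that model with $4S$ in place of $S$.

\subsection{The asymptotic regime}
We let $\ep\to0$ with
\begin{equation}
\delta=\ep^{2-\alpha}.
\end{equation}
Thus $\ep^\alpha$ is the ratio of the correlation time to the scattering time. This is the exponent $\alpha$ of \cite{BS}, and their range exponent is $\beta=2$. We call the medium \emph{rapidly changing} if $\alpha=2$, \emph{slowly changing} if $0<\alpha<2$, and \emph{frozen} if $\alpha<0$. For $0<\alpha\le2$ we observe the waves at
\begin{equation}\label{scale}
t=\frac{\tau}{\ep^2q^2},\qquad z=\frac{x}{\ep^2q},\qquad q=\ep^\nu,\quad 0\le\nu\le2-\alpha .
\end{equation}
The parameter $q\in[\delta,1]$ is the ratio of the mean free path to the distance of observation.

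\section{Statement of results}\label{s:res}
To resolve the energy in frequency, take a real filter $F\in C_c^\infty(0,\infty)$ and define the band limited energy densities
\[
I_\pm(t,z)=2\,\big|F(\pm D)w_\pm(t,z)\big|^2,\qquad I=I_++I_- .
\]
The factor $2$ accounts for the negative frequencies of a real wave. The limits are expressed through the wave action, which is the energy divided by the frequency. Its initial spectral density is
\[
n^0_\pm(\om)=\frac1{\pi\om}\Big|\int w_\pm(0,z)e^{-i\om z}dz\Big|^2 .
\]
The backscattering rate and the frequency diffusion coefficient are
\begin{equation}\label{coef}
\gamma(\om)=\frac{\om^2}{8\pi}\int S(\Omega,2\om)\,d\Omega,\qquad
b(\om)=\frac{\om^2}{16\pi}\int\Omega^2\big[S(\Omega,0)+S(\Omega,2\om)\big]d\Omega .
\end{equation}
For $\om>0$ we have $\gamma(\om)>0$, and $b(\om)/\om^2$ lies between two positive constants.

\subsection{Slowly changing media}
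\begin{theorem}\label{t:slow}
Let $0<\alpha<2$ and let $q$ be as in \eqref{scale}. For every $\tau>0$, every filter $F$ and every bounded continuous $\varphi$,
\begin{equation}\label{limit}
\lim_{\ep\to0}\EE\int\varphi(\ep^2qz)\,I\Big(\frac\tau{\ep^2q^2},z\Big)dz=\int_0^\infty\om F^2(\om)\int\varphi(x)\,n(\tau,dx,\om)\,d\om ,
\end{equation}
where $n$ is determined as follows.
\begin{enumerate}
\item[(i)] If $q=1$, then $n=n_++n_-$, where
\begin{equation}\label{rte}
\partial_\tau n_\pm\pm\partial_xn_\pm=\gamma(\om)(n_\mp-n_\pm),
\end{equation}
and $n_\pm$ starts from the mass $n_\pm^0(\om)$ at $x=0$. The limit \eqref{limit} also holds for $I_\pm$ and $n_\pm$ separately.
\item[(ii)] If $\delta\ll q\ll1$, then
\begin{equation}\label{heat}
\partial_\tau n=\frac1{2\gamma(\om)}\partial_x^2n .
\end{equation}
\item[(iii)] If $q=\delta$, then
\begin{equation}\label{fp}
\partial_\tau n=\frac1{2\gamma(\om)}\partial_x^2n+\partial_\om\big(b(\om)\partial_\om n\big).
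\end{equation}
\end{enumerate}
In (ii) and (iii), $n$ starts from the mass $n_+^0(\om)+n_-^0(\om)$ at $x=0$.
\end{theorem}

The solution of \eqref{fp} is the one obtained by transporting the initial measure with the diffusion
\begin{equation}\label{sde}
dx_\tau=\gamma(\om_\tau)^{-1/2}dW_\tau,\qquad d\om_\tau=b'(\om_\tau)d\tau+\sqrt{2b(\om_\tau)}\,dW'_\tau ,
\end{equation}
where $W,W'$ are independent Brownian motions. No boundary condition is needed, because the equation for $\log\om_\tau$ has bounded coefficients.

\begin{corollary}\label{c:main}
Let $0<\alpha<2$.
\begin{enumerate}
\item[(a)] If $0<\nu\le2-\alpha$, $\tau>0$ and $R_\ep=o(\ep^{-2-\nu})$, then $\EE\int_{|z|\le R_\ep}I(\tau\ep^{-2-2\nu},z)\,dz\to0$.
\item[(b)] There is $c_0>0$ such that $\liminf_{\ep\to0}\EE\,\cE(\tau T^2\ep^{-2})\ge e^{c_0\tau}$ for all large $\tau$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) holds because the limit in \eqref{limit} has no atom at $x=0$. For (b), let $F$ increase to $1$. The lower limit is then at least a positive multiple of the mean of $\om_\tau$. The function $\ell(\om)=\int_1^\om y\,dy/b(y)$ is comparable to $\log\om$ and satisfies $(b\ell')'=1$. Hence $\ell(\om_\tau)-\ell(\om_0)-\tau$ is a martingale with variance at most $C\tau$. For large $\tau$ we get $\ell(\om_\tau)\ge\tau/2$ with probability at least $1/2$, and (b) follows.
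\end{proof}

\subsection{Rapidly changing and frozen media}
In a rapidly changing medium, scattering can change the sign of the frequency. We let $\om$ range over $\RR$, so that $n^0_\pm$ is odd, and we write $\sigma=\pm$ for the direction.

\begin{theorem}\label{t:fast}
Let $\alpha=2$ and $q=1$. Then \eqref{limit} holds for $I_\sigma$ and $n_\sigma$, after integration in $\tau$ against any function in $C_c[0,\infty)$. Here
\begin{equation}\label{gain}
\partial_\tau n_\sigma+\sigma\partial_xn_\sigma=\frac1{8\pi}\sum_{\sigma'=\pm}\int_\RR\om\om'\,S(\om-\om',\sigma\om-\sigma'\om')\big[n_{\sigma'}(\om')-n_\sigma(\om)\big]d\om',
\end{equation}
and $n_\sigma$ starts from the mass $n^0_\sigma(\om)$ at $x=0$.
\end{theorem}

We show in section \ref{s:fast} that the operator on the right of \eqref{gain} is essentially self-adjoint and bounded above in $L^2$. This defines the solution, after a Fourier transform in $x$.

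\begin{proposition}\label{p:frozen}
Let $\alpha<0$, and let $w^{\rm fr}$ solve \eqref{sys} with the same initial data in the static medium $\mu(0,z)$. Then $\EE\|(w-w^{\rm fr})(\tau\ep^{-2})\|_{L^2}^2\to0$ for each $\tau>0$.
\end{proposition}

\subsection{Interpretation of the results}
The solution of \eqref{rte} has atoms of weight $e^{-\gamma\tau}n^0_\pm$ at $x=\pm\tau$. These are the wave fronts, and their attenuation agrees with that in \cite{BS}. The rest of the solution is the incoherent field. Equations \eqref{rte} and \eqref{heat} involve only the equal time autocorrelation $\Phi(0,z)$. At these stages the time fluctuations remove the interference responsible for localization, and they leave no trace in the coefficients. By Corollary \ref{c:main}(a), with probability tending to one, the energy in any band leaves the region where a static medium would hold it. Proposition \ref{p:frozen} places the change of behavior at $\alpha=0$.

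Each scattering event shifts the frequency by about $1/T$. After $T^2$ events the shifts add up to order one, which gives \eqref{fp}. This equation conserves the action and drives the frequency upward, so the energy grows. Equation \eqref{gain} contains a second mechanism. For $\om'<0<\om$ its integrand is $\om|\om'|S\,[n_{\sigma'}(|\om'|)+n_\sigma(\om)]$. This is a pure gain term, which describes parametric amplification.

\section{Proof of results}\label{s:proof}
We first truncate the problem to a finite dimensional one, and then change the unknown so that the random term is small over a correlation time. In section \ref{s:mom} we compare the exact equation for the second moment with the transfer equation. Section \ref{s:stab} proves the stability estimate that replaces conservation of energy. The limits are taken in sections \ref{s:slow} and \ref{s:fast}. Proposition \ref{p:frozen} is proved in appendix \ref{a:frozen}.

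In this section $0<\alpha\le2$ and $\ep$ is small. We fix any $\tau_*$ and put $t_*=\tau_*(\ep\delta)^{-2}\le\tau_*\ep^{-6}$. Constants are deterministic and independent of $\ep$, and $O(\ep^\infty)$ means $O(\ep^N)$ for all $N$. We write $\ad_XY=[X,Y]$ and $\lb\om\rb=(1+\om^2)^{1/2}$, and $\|\cdot\|_{(r)}$ is the Sobolev norm of order $r$. Inner products are conjugate linear in the first argument.

\subsection{The truncated problem}\label{s:trunc}
Let $L$ be an even integer of order $\ep^{-20}$. We restrict the noise to $-L/2\le z<L/2$ and extend it periodically. By finite speed of propagation this does not change the wave up to time $t_*$, so we may work on the circle of length $L$. For $a=(\om,\sigma)\in\frac{2\pi}L\ZZ\times\{\pm\}$, let $e_a$ be the vector with $L^{-1/2}e^{i\sigma\om z}$ in component $\sigma$ and zero in the other. It has wave number $\sigma\om$, and $He_a=\om e_a$. Reflection in range acts by $(\om,\sigma)\mapsto(\om,-\sigma)$.

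Choose $\Lambda\in\frac{2\pi}L\ZZ$ of order $\ep^{-\alpha/40}$. The small parameter of the proof is
\begin{equation}\label{h}
h=\ep\delta^{-1/2}\Lambda^3,\qquad\text{so that}\qquad h\le C\Lambda^{-17},\quad \delta h^2=\ep^2\Lambda^6,\quad \delta h^3\le\ep^2/\Lambda .
\end{equation}
Let $\Pi$ be the projection on $|\om|\le3\Lambda$, and put $H_p=H+p\Sigma$. The next two lemmas are proved in appendix \ref{a:cancel}.

\begin{lemma}\label{l:cancel}
There is a smooth stationary process $\theta(t)\in[0,1]$ with $\EE[1-\theta]=O(\ep^\infty)$ and the following properties. It is determined by the noise at times within $2T$ of $t$, and it is invariant under translation and reflection of the noise in range. The operator $\widetilde V(t)=\frac\ep2\theta(t)\Pi\mu(\delta t,\cdot)\sE\Pi$ satisfies, for every realization,
\begin{equation}\label{cancel}
\Big\|(T\partial_t)^j\ad_D^k(\delta\partial_p)^l\int_Ae^{irH_p}\widetilde V(t+r)e^{-irH_p}dr\Big\|\le C_{jk}\,\ep\Lambda\min(|A|,|A|^{1/2})
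\end{equation}
for all $j,k\ge0$, $l\in\{0,1\}$, $t\in\RR$, $|p|\le\delta$ and all intervals $A\subset[-T,T]$.
\end{lemma}

\begin{lemma}\label{l:young}
Let $T\ge1$, and let $\cV$ be a continuous function with values in a unital Banach algebra. Suppose that $\|\int_A\cV\|\le\la_0\min(|A|,|A|^{1/2})$ for all intervals $A\subset[-T,T]$, and that $\la_0T^{1/2}\log(2+T)$ is small enough. Then the propagator $\cU(r,r')$ of $\partial_r\cU=\cV(r)\cU$ satisfies
\[
\Big\|\cU(r,r')-1-\int_{r'}^r\cV\Big\|\le C\la_0^2\,T\log(2+T),\qquad r,r'\in[-T,T].
\]
\end{lemma}

Let $\varpi$ be the odd function with $\varpi(\om)=\max\{0,\min(\om,2\Lambda-\om)\}$ for $\om\ge0$. It is Lipschitz with constant one, and it equals $\om$ for $|\om|\le\Lambda$. Put $\Gamma=|\varpi(H)|^{1/2}$ and $J=\operatorname{sgn}H$, with $\operatorname{sgn}0=1$. Let $P$ be the projection on the range of $\Gamma$. The truncated wave solves
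\begin{equation}\label{trunc}
\partial_tw^\flat=-i\big(H+\varpi(H)\widetilde V(t)P\big)w^\flat,\qquad w^\flat(0)=1_{|H|\le\Lambda}\,w(0),
\end{equation}
and we denote the propagator of this equation by $U^\flat(t,r)$.

\begin{proposition}\label{p:compare}
Uniformly for $t\le t_*$, we have $\EE\|w(t)\|^2_{(-1/2)}\le\ep^{-C}$ and $\EE\|F(H)(w-w^\flat)(t)\|^2\to0$.
\end{proposition}

We prove this in appendix \ref{a:compare}, using the stability of the truncated problem. The solution $w^\flat$ stays in the range of $P$, and $\psi=\Gamma^{-1}w^\flat$ solves
\begin{equation}\label{psi}
\partial_t\psi=-i(H+V(t))\psi,\qquad V=J\Gamma\widetilde V\Gamma .
\end{equation}
This equation conserves the indefinite form $\lb\psi,J\psi\rb$.

\subsection{Averaging over a correlation time}\label{s:nf}
We say that an operator $Y$ has \emph{size} $\la$ if
\[
Y=\Gamma X\Gamma\quad\text{with}\quad\Lambda\|\ad_H^jX\|\le C_j\la\delta^j\quad\text{for all }j\ge0 .
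\]
Such an operator has norm $O(\la)$, and it changes frequencies by amounts of order $\delta$. Fix a smooth probability density $\chi$ supported in $[-\frac12,\frac12]$, and let $\chi_T(r)=\delta\chi(\delta r)$.

\begin{proposition}\label{p:nf}
There are jointly stationary operators $Z(t)$ and $B(t)$ such that $v=Z\psi$ solves
\begin{equation}\label{v}
\partial_tv=(-iH+B(t))v
\end{equation}
whenever $\psi$ solves \eqref{psi}. They are determined by the noise at times within $5T/2$ of $t$, and they are covariant under translation and reflection in range. Moreover:
\begin{enumerate}
\item[(a)] $Z^*JZ=J$ and $B^*=-JBJ$.
\item[(b)] $\|\lb D\rb^N(Z^{\pm1}-1)\lb D\rb^{-N}\|\le C_Nh$ for $N\in\ZZ$, and $\|[H,Z^{-1}]\|\le C\ep\Lambda^3$.
\item[(c)] $B=B_1+B_2$, where $B_1(t)=-i\int\chi_T(r)e^{irH}V(t+r)e^{-irH}dr$ has size $\delta h$. The operators $B_2$ and $\EE B$ have size $\delta h^2$.
\item[(d)] If $Y$ is one of $B_1,B_2,\EE B$, and $\la$ is its size in (c), then $\|[Y,e^{ipz}]\|\le C\la(|p|/\delta+|p|^{1/2})$ for $p\in\frac{2\pi}L\ZZ$ with $|p|\le\delta$.
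\item[(e)] $\|\lb D\rb^NU^\flat(t,r)\lb D\rb^{-N}\|\le C_N$ for $|t-r|\le T$ and $N\in\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider families $X(t,p)=\Pi X(t,p)\Pi$, for $t\in\RR$ and $|p|\le\delta$, with the product $X\circ X'=X\varpi(H_p)X'$. For each $l\ge0$ we use the norm
\[
|X|_l=C_l\Lambda\max_{j+k\le l}\sup_t\big\|(T\partial_t)^j\ad_D^kX\big\|_{\rm Lip}.
\]
Here $\|\cdot\|_{\rm Lip}$ is the supremum over $p$ plus $\delta$ times the Lipschitz constant in $p$, and $C_l$ makes the norm submultiplicative. We adjoin a unit. The map $X\mapsto J\Gamma X(t,0)\Gamma$ is a homomorphism into ordinary operators, and we call its value the image of $X$.

Let $\cV(r)$ be the family $-ie^{irH_p}\widetilde V(t+r)e^{-irH_p}$. By Lemmas \ref{l:cancel} and \ref{l:young}, with $\la_0=C_l\ep\Lambda^2$, its propagator satisfies in every norm
\begin{equation}\label{born}
\int_{r'}^r\cV=O(h),\qquad \cU(r,r')-1-\int_{r'}^r\cV=O(h^2).
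\end{equation}
Define
\begin{align*}
W&=\int\chi_T(r)\,\cU(r,0)\,dr,&G&=\iint\chi_T(r)\chi_T(r')\,\cU(r,r')\,dr\,dr',\\
W_1&=-\int\chi_T'(r)\,\cU(r,0)\,dr,&G_1&=-\iint\chi_T'(r)\chi_T(r')\,\cU(r,r')\,dr\,dr'.
\end{align*}
Insert the expansion \eqref{born}. The first order term of $G$ vanishes by antisymmetry. The constant term of $G_1$ vanishes, and its first order term is $\int\chi_T\cV$, whose image is $B_1$.

The operator $\nabla=\partial_t+i\ad_{H_p}$ is a derivation, and $\nabla\cV(r)=\partial_r\cV(r)$. Therefore $\nabla$ acts as $\partial_r+\partial_{r'}$ on both $\cU(r,r')$ and $\int_{r'}^r\cV$. Integration by parts moves these derivatives to $\chi_T$, and we obtain in every norm
\begin{equation}\label{Gbounds}
\nabla^j(G-1)=O(\delta^jh^2),\quad \nabla^j\!\int\chi_T\cV=O(\delta^{j+1}h),\quad \nabla^j\Big(G_1-\int\chi_T\cV\Big)=O(\delta^{j+1}h^2).
\end{equation}
Set
\[
Z=G^{-1/2}W,\qquad B=(\nabla G^{-1/2})G^{1/2}+G^{-1/2}G_1G^{-1/2},
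\]
with powers defined by the binomial series. We use the same letters for the images.

For a solution of \eqref{psi} we have $(W\psi)(t)=\int\chi_T(r)e^{irH}\psi(t+r)dr$, so $(\partial_t+iH)W\psi=W_1\psi$. Write $X^\#=JX^*J$. Conservation of the indefinite form gives $\cU(r,0)^\#=\cU(0,r)$. Hence $G=WW^\#$ and $G_1=W_1W^\#$, and so $W_1W^{-1}=G_1G^{-1}$. Equation \eqref{v} follows by differentiating $v=G^{-1/2}W\psi$. We also get $ZZ^\#=1$. Thus \eqref{v} conserves the indefinite form, which proves (a).

Since $i\ad_{H_p}=\nabla-\partial_t$, the sizes of $B_1$ and $B_2$ follow from \eqref{Gbounds}. The number $\EE[\theta\mu]=-\EE[(1-\theta)\mu]$ is $O(\ep^\infty)$, so $\EE B$ obeys the same bounds as $B_2$. This is (c).

Conjugation by $e^{ipz}$ replaces $H$ by $H_p$ and leaves $\mu$ unchanged. The projections $\Pi$ play no role in this, because in the images they are absorbed by adjacent factors of $\varpi$ or $\Gamma$. So conjugation replaces $X(t,0)$ by $X(t,p)$, and it shifts by $\pm p$ the arguments of the outer factors $J\Gamma$ and $\Gamma$. These are H\"older functions of $H$ with exponent $1/2$, and (d) follows.

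The bound $\|\lb D\rb^NX\lb D\rb^{-N}\|\le C_N\max_{k\le|N|}\|\ad_D^kX\|$ gives the first part of (b). Applied to \eqref{born} through the homomorphism $X\mapsto\varpi(H)X(t,0)P$, it gives (e). Finally, \eqref{psi} and \eqref{v} imply $i[H,Z]=BZ+iZV-\partial_tZ$. This has norm at most $C(\delta h+\ep\Lambda)\le C\ep\Lambda^3$, which completes (b).
\end{proof}

\subsection{The integral equation for the second moment}\label{s:mom}
By Proposition \ref{p:nf}(a), the matrix $\frac L\pi vv^*J$ solves
\begin{equation}\label{rho}
\partial_t\rho=[-iH+B(t),\rho].
\end{equation}
For matrices of this kind we use the inner product $\lb\tilde f,f\rb=\frac{2\pi}L\Tr(\tilde f^*f)$ and its norm. Coefficients such as $B$ are still measured in operator norm. We identify a finitely supported function $g(a)$ with a diagonal matrix, and write $\int da$ for $\frac{2\pi}L\sum_a$. We also write $g=g_{\rm ev}(\om)+\sigma g_{\rm od}(\om)$.

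For $p\in\frac{4\pi}L\ZZ$, let $\cX_p$ be the space of finite matrices that raise the wave number by $p$. The map $X\mapsto X_p=e^{ipz/2}Xe^{ipz/2}$ is an isometry. Each $f\in\cX_p$ splits as
\[
f=(f^d)_p+f^\times,
\]
where $f^d$ is a function of $a$ and $f^\times$ couples opposite directions. For a function $g$ we have $[H,g_p]=p(\sigma g)_p$.

Let $f^0=Pf^0P\in\cX_p$ be deterministic. Solve \eqref{rho} with $\rho(0)=f^0$ or with $\rho(0)=Z(0)f^0Z(0)^{-1}$. By covariance, $\EE\rho(t)$ lies in $\cX_p$, and it is reflection invariant if $f^0$ is. Put $\QQ=1-\EE$, $\cB(t)=\ad_{B(t)}$ and $\cT(t)=e^{-it\ad_H}$.

\begin{lemma}\label{l:nz}
If $\re s>0$ and $\hat\rho(s)=\int_0^\infty e^{-st}\EE\rho(t)dt$ converges absolutely, then
\begin{equation}\label{nz}
\big(s+i\ad_H-\cK(s)\big)\hat\rho(s)=f^0+R(s).
\end{equation}
Here $R$ is the Laplace transform of a measure on $[0,\infty)$ with total variation at most $Ch\|f^0\|$, and $R=0$ if $\rho(0)=f^0$. The kernel is
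\begin{equation}\label{K}
\cK(s)=\ad_{\EE B}+\sum_{n\ge2}\int e^{-st_n}\,\EE\,\cB(t_n)\cT(t_n-t_{n-1})\QQ\cB(t_{n-1})\cdots\cT(t_2-t_1)\QQ\cB(t_1),
\end{equation}
where $t_1=0$ and the integral is over $0<t_{j+1}-t_j<5T$. If $\mathsf H$ denotes left or right multiplication by $H$, then
\begin{equation}\label{Kband}
\|\ad_{\mathsf H}^j\cK(s)\|\le C_j\delta^{j+1}h^2,\qquad j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{rho} is equivalent to
\[
(\partial_t+i\ad_H)\EE\rho=\ad_{\EE B}\EE\rho+\EE\cB\,\QQ\rho,\qquad
(\partial_t+i\ad_H)\QQ\rho=\QQ\cB\,\EE\rho+\QQ\cB\,\QQ\rho .
\]
Solve the second equation by iteration, substitute in the first, and use stationarity. This gives \eqref{K} with no restriction on the gaps. Suppose that $t_{j+1}-t_j>5T$. The matrix on which $\cB(t_{j+1})$ acts is then centered and independent of all later factors. Every later expectation vanishes, and so does the integrand.

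The $n$th term is therefore bounded by $(5T)^{n-1}(C\delta h)^n\le\delta(Ch)^n$. Each commutator with $\mathsf H$ falls on one of the $n$ factors $\cB$ and gains a factor $\delta$, which gives \eqref{Kband}.

The measure defining $R$ has the atom $\EE\rho(0)-f^0$ at the origin. Its other terms come from iterating $\QQ\rho(0)$. Both matrices have norm $O(h)\|f^0\|$. The iterated terms vanish unless the first time and all gaps are below $5T$, so they are summed in the same way.
\end{proof}

Define the transfer operator and its Dirichlet form by
\begin{gather*}
\kappa(a,a')=\frac{\varpi(\om)\varpi(\om')}{8\pi\delta}\,S\Big(\frac{\om-\om'}\delta,\sigma\om-\sigma'\om'\Big),\qquad \cL g=\int\kappa\,(g'-g)\,da',\\
\cD(g)=\frac12\iint|\kappa|\,|g-g'|^2da\,da',\qquad \cN_q(g)^2=\cD(g)+q^2\|g\|^2 .
\end{gather*}
In such integrals a prime denotes the value at $a'$. The kernel is symmetric. It is negative only where $\om\om'<0$, and there $|\varpi\varpi'|\le|\om-\om'|^2$. Hence
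\begin{equation}\label{garding}
-\lb g,\cL g\rb=\cD(g)+O(\delta^2)\|g\|^2 .
\end{equation}
For a real weight $m$, expanding the products gives
\begin{equation}\label{ims}
-\lb m^2g,\cL g\rb=-\lb mg,\cL(mg)\rb+\frac12\iint\kappa\,(m-m')\big(m'\bar g'g-m\bar gg'\big).
\end{equation}
The real part of the last integrand is $-\kappa(m-m')^2\re(\bar gg')$.

We call $g$ \emph{admissible} if it is independent of $\sigma$, or if it is supported in a fixed compact subset of $\{\om>0\}$. When $\delta=1$, every $g$ is called admissible. Constants may depend on the compact set. The next lemma is proved in appendix \ref{a:comm}.

\begin{lemma}\label{l:comm}
If $Y$ has size $\la$ and $g$ is admissible, then
\[
\|[Y,g]\|\le C\la\,\cN_\delta(g),\qquad \|g_{\rm od}\|\le C\cN_\delta(g),\qquad \|[Y,J]\|\le C\la\delta ,
\]
where the last norm is the operator norm.
\end{lemma}

We can now compare the full kernel with the transfer operator. By \eqref{h}, the error below is smaller than $\ep^2\cN_q\cN_q$ by a factor $C/\Lambda$.

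\begin{proposition}\label{p:rel}
Let $\delta\le q\le1$, $|p|\le C\ep^2q$, $\re s>0$ and $|s|\le C\delta h$. For admissible $g,\tilde g$,
\begin{equation}\label{rel}
\big|\lb\tilde g_p,\cK(s)g_p\rb-\ep^2\lb\tilde g,\cL g\rb\big|\le C\delta h^3\,\cN_q(\tilde g)\,\cN_q(g).
\end{equation}
\end{proposition}

\begin{proof}
We have $|p|/\delta+|p|^{1/2}\le Chq$. Let $Y$ be one of the operators in Proposition \ref{p:nf}(d) or its adjoint, and let $\la$ be its size. That proposition and Lemma \ref{l:comm} give
\begin{equation}\label{ends}
\|[Y,g_p]-[Y,g]_p\|\le C\la hq\|g\|,\qquad \|[Y,g_p]\|\le C\la\,\cN_q(g).
\end{equation}

\emph{The first term of \eqref{K}.} The operator $\EE B$ commutes with translations and with the reflection. Its diagonal entries $\beta(\om)$ therefore do not depend on $\sigma$, and
\[
\lb\tilde g_p,[\EE B,g_p]\rb=\big\lb\tilde g,\sigma[\beta(\om+p/2)-\beta(\om-p/2)]g\big\rb .
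\]
The difference in brackets is $O(\delta h^3q)$, by Proposition \ref{p:nf}(d). The factor $\sigma$ pairs even parts with odd parts, so this term is at most $C\delta h^3q(\|\tilde g_{\rm od}\|\|g\|+\|\tilde g\|\|g_{\rm od}\|)$. By Lemma \ref{l:comm}, this is bounded by the right side of \eqref{rel}.

\emph{The terms with $n\ge3$.} Move $\cB(t_n)$ to $\tilde g_p$, where it acts as $\ad_{B^*(t_n)}$. Use \eqref{ends} at the two ends of the chain, and the operator norm for the $n-2$ inner factors. The $n$th term is at most $\delta(Ch)^n\cN_q(\tilde g)\cN_q(g)$, and these bounds sum to the right side of \eqref{rel}.

\emph{The term with $n=2$.} It equals
\[
\int_0^{5T}e^{-st}\,\EE\big\lb[B^*(t),\tilde g_p],\cT(t)\QQ[B(0),g_p]\big\rb dt ,
\]
which is bounded by $C\delta h^2\cN_q(\tilde g)\cN_q(g)$. Each of the following changes costs at most $Ch$ times this bound. We drop $\QQ$, replace $B$ by $B_1$, replace $e^{-st}$ by $1$, and take the subscripts $p$ outside the commutators by \eqref{ends}. We then replace $\cT(t)(X_p)$ by $(\cT(t)X)_p$; the two differ by factors $e^{-itp\Sigma/2}=1+O(h)$. After these changes $p$ has disappeared. At a cost $O(\ep^\infty)\|\tilde g\|\|g\|$, we also replace $\theta$ by $1$.

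Write $\check X(t)=e^{itH}X(t)e^{-itH}$. By stationarity, what remains is the inner product of $\tilde g$ with
\[
\sum_{a'}\big(g(a)-g(a')\big)\int_\RR\EE\big[\check B_1(t)_{aa'}\check B_1(0)_{a'a}\big]dt .
\]
Now $\check B_1$ is a time average of $-i\check V$, with a kernel of integral one. The time integral therefore equals
\[
-\int_\RR\EE\big[\check V(t)_{aa'}\check V(0)_{a'a}\big]dt
=-\frac{\ep^2\varpi\varpi'}{4L}\iint\Phi(\delta t,z)e^{i(\om-\om')t-i(\sigma\om-\sigma'\om')z}dt\,dz=-\frac{2\pi}L\ep^2\kappa(a,a').
\]
The result is $\ep^2\lb\tilde g,\cL g\rb$.
\end{proof}

\subsection{Stability}\label{s:stab}
The next estimate uses conjugation by a weight, as in Davies' method for heat kernels \cite{Dav}.

\begin{proposition}\label{p:stab}
Let $N\ge0$ be an integer and let $m=\lb H\rb^{-2N}$. There is $\zeta_N\ge1$ such that, for real $s\in[\zeta_N\ep^2\delta^2,C\delta h]$ and reflection invariant $f\in\cX_0$,
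\begin{equation}\label{stab}
s\|fm\|\le4\big\|\big((s+i\ad_H-\cK(s))f\big)m\big\| .
\end{equation}
\end{proposition}

\begin{proof}
Put $g=fm=g^d+g^\times$, and let $y$ be the matrix on the right of \eqref{stab}. Then $y=(s+i\ad_H-\cK_m)g$, where $\cK_m$ is obtained from \eqref{K} by replacing $\cB$ with $g\mapsto[B,g]+g(B-m^{-1}Bm)$. Since $m^{-1}$ is a polynomial $Q(H)$,
\[
m^{-1}Bm-B=\sum_{j\ge1}\frac1{j!}(\ad_H^jB)\,Q^{(j)}(H)Q(H)^{-1}.
\]
This has size $\delta\cdot\delta h$, and the corresponding term for $B_2$ has size $\delta\cdot\delta h^2$. The operator $\EE B$ commutes with $m$. So the new factors obey the same bounds as the old ones. The function $g^d$ is independent of $\sigma$. With $\cN=\cN_\delta(g^d)$, the proof of Proposition \ref{p:rel} gives
\[
\lb g^d,\cK_mg^d\rb=\ep^2\lb g^d,m\cL m^{-1}g^d\rb+O(\delta h^3\cN^2).
\]
We have $|\varpi\varpi'|(m-m')^2/(mm')\le C_N|\om-\om'|^2\lb\om-\om'\rb^{C_N}$. Thus \eqref{garding} and \eqref{ims} give
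\[
\re\lb g^d,m\cL m^{-1}g^d\rb\le-\cD(g^d)+C_N\delta^2\|g^d\|^2 .
\]

The entries of $g^\times$ have row frequency $\om$ and column frequency $-\om$, so $i\ad_H$ multiplies them by $2i\om$. We control them through this oscillation. Let $A=\||H|^{1/2}g^\times\|$. If $Y$ has size $\la$, then $\|Yg^\times\|+\|g^\times Y\|\le C\la A$, because of the outer factors $\Gamma$. So the terms $n\ge2$ of $\cK_m$ that have $g^\times$ at one or both ends contribute $O(\delta h^2(\cN A+A^2))$.

The block of $\EE B$ at wave number $\pm\om$ is $O(\delta h^2|\om|)$. Its off-diagonal entries are $O(\delta h^2\min(|\om|,\delta))$, by the bound on the first commutator with $H$. Since $\min(|\om|,\delta)\le(\delta|\om|)^{1/2}$ and $\delta\|g^d\|\le\cN$, the terms of $\ad_{\EE B}$ that involve $g^\times$ contribute $O(\delta^{1/2}h^2\cN A+\delta h^2A^2)$.

These bounds are unchanged if the entries of $g^\times$ are multiplied by phases. Take the inner product of $g^d+\frac{s+2i\om}{|s+2i\om|}g^\times$ with $y$, and use $|s+2i\om|\ge s/2+|\om|$. We obtain
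\[
\frac s2\|g\|^2+A^2+\ep^2\cN^2\le C_N\ep^2\delta^2\|g\|^2+C\big(\delta h^3\cN^2+\delta^{1/2}h^2\cN A+\delta h^2A^2\big)+\|g\|\|y\| .
\]
By \eqref{h}, the terms in parentheses are absorbed by $A^2+\ep^2\cN^2$. It remains to take $\zeta_N\ge4C_N$.
\end{proof}

Suppose that $f^0\in\cX_0$ is reflection invariant and $f^0J\ge0$. Then $\EE\rho(t)J\ge0$, and we claim that $\hat\rho(s)$ converges absolutely for $s>\zeta_0\ep^2\delta^2$. Let $s_*$ be the abscissa of convergence for the nonnegative function $\Tr(\EE\rho(t)J)$, which dominates all entries. Equation \eqref{rho} gives $s_*\le C\delta h$. By Landau's theorem \cite[Chapter II, Theorem 5b]{Wid}, the Laplace transform of a nonnegative function is singular at its abscissa of convergence. If $s_*>\zeta_0\ep^2\delta^2$, then \eqref{stab} shows that the finite dimensional equation \eqref{nz} has an analytic solution near $s_*$. This contradiction proves the claim. We use it for two choices of $f^0$.

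First let $f^0=\lb H\rb^{2N}JP$ and $\rho(0)=f^0$. If $\Psi$ is the propagator of \eqref{v} on the range of $P$, then $\Tr(\rho(t)Jm)$ is the squared Hilbert--Schmidt norm of $\lb H\rb^{-N}\Psi(t,0)\lb H\rb^N$. This norm changes by at most a constant factor in unit time. Apply \eqref{stab} at a large fixed multiple of $\ep^2\delta^2$. On the range of $P$ we have $U^\flat(t,r)=\Gamma Z(t)^{-1}\Psi(t,r)Z(r)\Gamma^{-1}$, and on its orthogonal complement $U^\flat$ is the free propagator. Hence, by stationarity,
\begin{equation}\label{poly}
\EE\big\|\lb D\rb^{-N}U^\flat(t,r)\lb D\rb^N\big\|^2\le C_N\ep^{-C_0},\qquad 0\le t-r\le t_* ,
\end{equation}
where \emph{the exponent $C_0$ does not depend on $N$}.

Next let $v=Z\Gamma^{-1}w^\flat$ be our wave. The Fourier transform of $w(0)$ is a Schwartz function that vanishes at the origin. So the $\cX_p$ components of $\frac L\pi\psi(0)\psi(0)^*J$ have bounded norm. Let $f^0$ be the $\cX_0$ component plus its reflection, and take $\rho(0)=Z(0)f^0Z(0)^{-1}$. Then \eqref{stab} with $N=0$ gives
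\begin{equation}\label{L2}
\Big\|\int_0^\infty e^{-st}\,\frac L\pi\,\EE|v_a(t)|^2dt\Big\|_{L^2(da)}\le\frac Cs,\qquad 2\zeta_0\ep^2\delta^2\le s\le\delta h .
\end{equation}

This bound lets us pass between $v$ and $w^\flat$. By Lemma \ref{l:comm}, $\|B+B^*\|=\|[B,J]\|\le C\delta^2h$. So $\|v\|$ changes by a bounded factor during a time $1/(\delta^2h)$, which is less than $(\ep\delta)^{-2}$. By \eqref{L2} and the Cauchy--Schwarz inequality in $a$, we get $\EE\|v(t)\|^2\le C\Lambda^{1/2}h\ep^{-2}$ for $t\le t_*$. Let $F_1(\om)=\om^{1/2}F(\om)$, so that $F(H)w^\flat=F_1(H)Z^{-1}v$. Proposition \ref{p:nf}(b) gives $\|[F_1(H),Z^{-1}]\|\le C\ep\Lambda^3$, and therefore
\begin{equation}\label{back}
\EE\|F(H)w^\flat(t)-F_1(H)v(t)\|^2\le Ch^2\,\EE\|F_1(H)v(t)\|^2+Ch\Lambda^7,\qquad t\le t_* .
\end{equation}

\subsection{Proof of Theorem \ref{t:slow}}\label{s:slow}
Fix $\xi\in\RR$. Let $p$ be a point of $\frac{4\pi}L\ZZ$ nearest to $\ep^2q\xi$, so that $\xi_\ep=p/(\ep^2q)\to\xi$. Let $f^0$ be the $\cX_p$ component of $\frac L\pi\psi(0)\psi(0)^*J$, and take $\rho(0)=Z(0)f^0Z(0)^{-1}$. Then $\EE\rho(t)$ is the $\cX_p$ component of $\frac L\pi\EE[vv^*]J$. We regard grid functions as step functions; in this sense $(f^0)^d\to n^0$ locally in $L^2$.

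Put $s=\ep^2q^2\zeta$, where $\re\zeta$ is fixed and at least $2\zeta_0$. Then $f=\ep^2q^2\hat\rho(s)$ is the Laplace transform in $\tau$. By \eqref{nz}, \eqref{L2} and the inequality $2|v_av_{a'}|\le|v_a|^2+|v_{a'}|^2$,
\begin{equation}\label{scaled}
\zeta f+(\ep q)^{-2}\big(i\ad_H-\cK(s)\big)f=f^0+R(s),\qquad \|f\|\le C ,
\end{equation}
uniformly in $\operatorname{Im}\zeta$. So far we have only used $0<\alpha\le2$. From now on $\alpha<2$.

\subsubsection{Local estimates}
Let $\eta,\eta_1\in C_c^\infty(0,\infty)$ be real cutoffs, with $\eta_1=1$ near the support of $\eta$, and put $g=\eta_1f^d$. In every entry of $f-g_p$, the row frequency or the column frequency is at a fixed positive distance from the support of $\eta$. By \eqref{Kband} and \eqref{offband} below, these entries contribute $O(\ep^\infty)$ to the equation on that support. This uses that $\delta$ is a positive power of $\ep$.

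Write $\cM=\cN_q/q$, and suppose that $|s|\le\delta h$. For $\tilde g$ supported in the support of $\eta$, Proposition \ref{p:rel} gives
\begin{equation}\label{local}
\Big\lb\tilde g,\Big(\zeta+\frac{i\xi_\ep\sigma}q-\frac{\cL}{q^2}\Big)g\Big\rb=\lb\tilde g_p,f^0+R\rb+O\Big(\frac{\cM(\tilde g)\cM(g)}\Lambda+\ep^\infty\|\tilde g\|\Big).
\end{equation}
By Lemma \ref{l:comm}, the transport term satisfies
\begin{equation}\label{transport}
q^{-1}|\lb\tilde g,\sigma g\rb|\le C\big(\cM(\tilde g)\|g\|+\|\tilde g\|\cM(g)\big).
\end{equation}

Take $\tilde g=\eta^2g$. Since $\int|\kappa|(\eta-\eta')^2da'\le C\delta^2\le Cq^2$, we have $\cM(\tilde g)\le C\cM(g)$. In \eqref{ims} we use
\[
|\eta'\bar g'g-\eta\bar gg'|\le2|g'||\eta g-\eta'g'|+|\eta-\eta'||g||g'| .
\]
Together with \eqref{garding}, this yields
\[
-q^{-2}\lb\eta^2g,\cL g\rb=q^{-2}\cD(\eta g)+O\big(\|g\|\cM(\eta g)+\|g\|^2\big).
\]
Apply \eqref{transport} with $\eta g$ in both places. Recall that $2|\zeta x+y|\ge|\zeta|x+y$ for $x,y\ge0$. For $A(\eta)=|\zeta|\|\eta f^d\|^2+\cM(\eta f^d)^2$, equation \eqref{local} and Young's inequality now give
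\begin{equation}\label{cacc}
A(\eta)\le C\big(|\zeta|^{-1}+\|\eta_1f^d\|^2+\Lambda^{-1}\cM(\eta_1f^d)^2\big).
\end{equation}

By \eqref{scaled}, $\|\eta_1f^d\|\le C$ and $\cM(\eta_1f^d)\le C/q$. Since $\Lambda$ is a negative power of $\ep$, a fixed number of iterations of \eqref{cacc} with nested cutoffs gives $A(\eta)\le C$ for every $\eta$. The right side of \eqref{cacc} is also at most $C|\zeta|^{-1}+C(|\zeta|^{-1}+\Lambda^{-1})A(\eta_1)$, and $|\zeta|\le\ep^{-6}$. A second finite iteration gives
\begin{equation}\label{Mbound}
\cM(\eta f^d)\le C|\zeta|^{-1/2},\qquad |s|\le\delta h .
\end{equation}

For larger $s$ we have
\begin{equation}\label{large}
\|\eta f^d\|\le C/|\zeta|,\qquad |s|\ge\delta h .
\end{equation}
Indeed, if $|s|\ge10\Lambda$, a Neumann series in \eqref{scaled} gives $\|f\|\le C/|\zeta|$. If $\delta h\le|s|\le10\Lambda$, then $\|\cK\|+|p|\le Ch|s|$, so $\|\eta f^d\|\le C/|\zeta|+Ch\|\eta_1f^d\|+O(\ep^\infty)$, and we iterate again.

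\subsubsection{Identification of the limit}
Fix $\zeta$. Along a subsequence, $f^d$ converges weakly in $L^2$ to some $\bar f$. Let $\phi\in C_c^\infty(0,\infty)$. Up to a negligible error from the Riemann sum, for $\om$ in a compact set,
\[
\cL\phi(\om)=\frac1{8\pi}\int\om(\om+\delta\Omega)\big[S(\Omega,\delta\Omega)+S(\Omega,2\om+\delta\Omega)\big]\big[\phi(\om+\delta\Omega)-\phi(\om)\big]d\Omega .
\]
Expand in $\delta$. The first order term is odd in $\Omega$ and vanishes, and $\partial_KS(\Omega,0)=0$. For $\sigma\phi$, only backscattering contributes at leading order. With the definitions \eqref{coef}, we find locally uniformly
\begin{equation}\label{expand}
\delta^{-2}\cL\phi\to\partial_\om(b\,\partial_\om\phi),\qquad \cL(\sigma\phi)\to-2\gamma\sigma\phi .
\end{equation}
Also $\cM(\phi)+\cM(q\sigma\phi)\le C$. We use $\phi$ and $q\sigma\phi$ as test functions in \eqref{local}, and move $\cL$ onto them. The errors vanish by \eqref{Mbound}, and $R\to0$.

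If $q=1$, we obtain $(\zeta+i\xi\sigma)\bar f_\sigma=\gamma(\bar f_{-\sigma}-\bar f_\sigma)+n^0_\sigma$. This is the Fourier--Laplace transform of \eqref{rte}, and it has a unique solution.

If $q\to0$, then $f^d_{\rm od}/q$ is locally bounded in $L^2(0,\infty)$, by Lemma \ref{l:comm} and \eqref{Mbound}. Let $j$ be a weak limit of it. Then $\bar f$ is independent of $\sigma$. Since $\cL$ preserves parity in $\sigma$, the two test functions give
\[
\zeta\bar f+i\xi j-\iota\,\partial_\om(b\,\partial_\om\bar f)=n^0_{\rm ev},\qquad i\xi\bar f+2\gamma j=0,
\]
where $\iota=0$ in case (ii) and $\iota=1$ in case (iii). Eliminating $j$, we see that $2\bar f$ solves the transform of \eqref{heat} or \eqref{fp}.

In case (iii) we must check uniqueness in $L^2(0,\infty)$. Let $u$ solve the homogeneous equation. Test it with $\eta^2u$, where $\eta(\om)=\eta_0(r^{-1}\log\om)$ and $\eta_0\in C_c^\infty(\RR)$ equals $1$ near $0$. Since $b\le C\om^2$,
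\[
\re\zeta\,\|\eta u\|^2\le\int b\,|\partial_\om\eta|^2|u|^2\le Cr^{-2}\|u\|^2 .
\]
Letting $r\to\infty$ gives $u=0$. The transform of the solution defined by \eqref{sde} is an $L^2$ solution, by the Feynman--Kac formula for the symmetric diffusion $\om_\tau$. So in all three cases the limit is identified, and no subsequence is needed.

\subsubsection{Return to the time domain}
Let $\phi(\om)=F_1(\om-p/2)F_1(\om+p/2)$, which tends to $\om F^2$ in $C_c^\infty(0,\infty)$. With $t=\tau/(\ep q)^2$, put
\[
y(\tau)=\lb\phi_p,\EE\rho(t)\rb=2\,\EE\int e^{-ipz}|F_1(H)v(t,z)|^2dz .
\]
When $q=1$ we may also restrict $\phi$ to one direction $\sigma$. By \eqref{scaled}, the Laplace transform of $y$ is
\[
\frac{\lb\phi_p,f^0+R\rb}\zeta+\frac{r(\zeta)}\zeta,\qquad r(\zeta)=(\ep q)^{-2}\lb\phi_p,(\cK-i\ad_H)f\rb .
\]
The inverse transform of the first term is $\lb\phi_p,f^0\rb+O(h)$. For $|s|\le\delta h$, estimates \eqref{local}, \eqref{transport} and \eqref{Mbound} give $|r|\le C|\zeta|^{-1/2}$. For $|s|\ge\delta h$, estimate \eqref{large} and its proof give $|r|\le C\delta h^2/|s|$, so this part of the inversion integral is $O(h)$. By dominated convergence, $y(\tau)$ tends to the right side of \eqref{limit} with $\varphi(x)=e^{-i\xi x}$.

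The case $\xi=0$ shows that $\EE\|F_1(H)v(t)\|^2$ is bounded. By \eqref{back} and Proposition \ref{p:compare}, we may therefore replace $F_1(H)v$ by $F(H)w$. The wave $w$ is supported in $|z|\le C\ep^{-6}$ and is polynomially bounded in mean square, and the kernel of $F(H)$ is a Schwartz function. So the filtered waves on the circle and on the line agree, and vanish for $|z|>\ep^{-7}$, up to errors $O(\ep^\infty)$ in mean square. For $|z|\le\ep^{-7}$ we can replace $p$ by $\ep^2q\xi$.

This proves \eqref{limit} for all exponentials $\varphi$. The measures involved are nonnegative, and the limit is continuous in $\xi$. L\'evy's continuity theorem completes the proof. \qed

\subsection{Proof of Theorem \ref{t:fast}}\label{s:fast}
Now $\delta=q=1$. We use \eqref{scaled} with $\zeta$ real, large and fixed. On the entries of $f^\times$ between wave numbers $k\pm p/2$, the operator $\ad_H$ is multiplication by $\pm2k$. So \eqref{scaled} and \eqref{Kband} give $\|kf^\times\|\le Ch^2$. Since $\|f\|\le C$, it follows that $\|\Gamma f^\times\|+\|f^\times\Gamma\|\le Ch$. Because $B$ has outer factors $\Gamma$, we get $\|\cK f^\times\|\le Ch^3=o(\ep^2)$.

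Every function is admissible in this regime. Proposition \ref{p:rel} shows that each weak $L^2$ limit $\bar f$ of $f^d$ solves
\begin{equation}\label{fastlim}
(\zeta+i\xi\sigma-\cL_*)\bar f=n^0
\end{equation}
against compactly supported test functions, where $\cL_*$ is the operator on the right of \eqref{gain}.

On compactly supported $L^2$ functions $\cL_*$ is symmetric, and it is bounded above as in \eqref{garding}. Let $u\in L^2$ solve the homogeneous form of \eqref{fastlim}, and let $\eta(\om)=\eta_0(\om/r)$. The kernel $\kappa_*$ of $\cL_*$ satisfies $\int|\kappa_*|(\eta-\eta')^2da'\le C$, uniformly in $r\ge1$. Testing with $\eta^2u$ and using \eqref{ims} gives $\zeta\|\eta u\|^2\le C\|u\|^2$. Hence $u=0$ if $\zeta$ is large. With $\xi=0$ this proves essential self-adjointness. For general $\xi$ it identifies $\bar f$ with the Laplace transform of $e^{\tau(\cL_*-i\xi\sigma)}n^0$.

Define $y(\tau)$ as before, with $\phi$ restricted to one direction. By \eqref{L2}, the measures $e^{-2\zeta_0\tau}y(\tau)d\tau$ have bounded total variation. Their Laplace transforms converge at all large real arguments. By the Stone--Weierstrass theorem, they converge against every function in $C_c[0,\infty)$. We return to $w$ and apply L\'evy's theorem as before, now to averages in $\tau$ with nonnegative weights. \qed

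\section{Summary}\label{s:sum}
We have described the mean energy of the full wave field in a weakly heterogeneous layered medium that changes in time. Whether the front feels the changes is decided by comparing the correlation time with the pulse width. For the waves behind the front, the relevant comparison is with the much longer scattering time. A medium that decorrelates before that time produces radiative transfer and then diffusion, in place of localization. On the time scale $T^2\ep^{-2}$ it also amplifies the waves, by a random drift toward high frequencies.

Several questions remain. We have not treated the crossover $\alpha=0$, and we have not shown that the energy density is self-averaging. We also used the reflection symmetry of the medium to exclude a drift at every order in $h$. Without it, we expect first order terms in \eqref{fp}.

\appendix
\section{Proof of Lemmas \ref{l:cancel} and \ref{l:young}}\label{a:cancel}
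We use the matrix Hoeffding inequality \cite[Theorem 1.3]{Tro}. Let $Y_n$ be independent centered Hermitian $d\times d$ matrices with $Y_n^2\le Q_n$, where the $Q_n$ are deterministic. Then
\[
\PP\Big(\Big\|\sum Y_n\Big\|\ge x\Big)\le2d\exp\Big(-\frac{x^2}{8\|\sum Q_n\|}\Big).
\]
Let $\mu_0(t,z)$ be a centered real field on the circle with $|\mu_0|\le1$. Suppose that it depends only on the noise at ranges within $1/2$ of $z$. For an interval $A$ with $|A|\le L$, let
\[
Y(A)=\int_Ae^{itH}\Pi\mu_0(t,\cdot)\sE\Pi e^{-itH}dt .
\]
Let $Y_n$ be the part due to $z\in[n,n+1)$. The $Y_n$ with $n$ even are independent, and so are those with $n$ odd. Put $Q_n=\Pi\int_Ae^{itH}1_{[n,n+1)}e^{-itH}dt\,\Pi$. The group $e^{itH}$ translates each component at unit speed, so $0\le Q_n\le1$, and $\sum Q_n\le|A|$. Since $\pm Y_n\le2Q_n$, we can write $Y_n=Q_n^{1/2}XQ_n^{1/2}$ with $\|X\|\le2$. Hence $Y_n^2\le4Q_n$, and
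\[
\PP\big(\|Y(A)\|\ge x|A|^{1/2}\big)\le CL\Lambda e^{-x^2/C}.
\]
Take a union bound over integer endpoints, and use $\|Y(A)\|\le2|A|$ for the end pieces. For $x\ge1$, we get
\begin{equation}\label{hoeff}
\|Y(A)\|\le Cx\min(|A|,|A|^{1/2})
\end{equation}
for all subintervals $A$ of a given interval of length at most $L$, outside an event of probability $CL^3\Lambda e^{-x^2/C}$.

\begin{proof}[Proof of Lemma \ref{l:cancel}]
For $j,k\ge0$, let $\mu_{jk}(t,z)$ be $(\partial_1^j\partial_2^k\mu)(\delta t,z)$ divided by its deterministic bound. Call a time $t'$ good if, for all $j$ and $k$, \eqref{hoeff} holds in $[t'-T,t'+T]$ for $\mu_0=\mu_{jk}$ and $x=(1+j+k)\Lambda$. A given time is good with probability $1-O(\ep^\infty)$. Define
\[
\theta(t)=\int\chi_T(t-t')\,1_{\{t'\text{ good}\}}\,dt',
\]
with $\chi_T$ as in section \ref{s:nf}. The stationarity and invariance properties hold because the operator norm is unitarily invariant. The dependence on the noise is as stated, by (A1).

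Insert this formula in \eqref{cancel} and expand the derivatives. Only good times $t'$ in an interval of length $3T$ contribute. For each of them the integral over $r$ is confined to $|t+r-t'|\le T/2$. It is a sum of integrals against $dY$, with weights built from derivatives of $\chi_T$ and from $(\delta\partial_p)^le^{\pm irp\Sigma}$. With the powers of $T$ included, the weights have supremum and total variation $O(\delta)$. Integration by parts and \eqref{hoeff} give \eqref{cancel}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:young}]
This is the dyadic argument of Young integration; compare \cite{BDH}. Let $x_n$ be the supremum of the norm to be estimated over $|r-r'|\le2^n$. The hypothesis gives $\|\cV\|\le\la_0$, so $x_0\le\la_0^2$. Splitting an interval at its midpoint gives
\[
x_{n+1}\le2x_n+(x_n+\la_02^{n/2})^2 .
\]
By induction, $x_n\le(2n+1)2^n\la_0^2$ as long as $(2n+1)2^{n/2}\la_0\le1$. This condition holds for $2^n\le4T$.
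\end{proof}

\section{Proof of Lemma \ref{l:comm}}\label{a:comm}
Let $P_1,P_2$ be spectral projections of a self-adjoint operator $\mathsf H$ on sets at distance $d$. Then
\begin{equation}\label{offband}
\|P_1XP_2\|\le(C/d)^j\|\ad_{\mathsf H}^jX\| .
\end{equation}
To see this, write $1/x$ for $|x|\ge1$ as the Fourier transform of an integrable function. This expresses $P_1XP_2$ as an integral of unitary conjugates of $P_1[\mathsf H,X]P_2$, and we iterate.

Divide the frequency axis into cells $A_i=[ic_1\delta,(i+1)c_1\delta)$, where $c_1$ is a small constant. Write $Y=\Gamma X\Gamma$. By \eqref{offband}, the block of $X$ between cells $i$ and $j$ has norm at most $C_l\la\lb i-j\rb^{-l}$, for every $l$. The commutator $[Y,J]$ involves only cells on opposite sides of the origin, and $\Gamma^2\le C\delta\lb i\rb$ on $A_i$. Summing the blocks gives $\|[Y,J]\|\le C\la\delta$.

Suppose that $g$ is independent of $\sigma$. Let $g_i$ be its mean on $A_i$, and put $d_i=\delta+\sup_{A_i}|\varpi|$. Then $d_j\le C\lb i-j\rb d_i$. We have
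\[
\|[Y,g]\|^2=\frac{2\pi}L\sum_{a,a'}|\varpi\varpi'|\,|X_{aa'}|^2|g-g'|^2 .
\]
For $\om\in A_i$, $\om'\in A_j$ and $i\le j$,
\[
|g-g'|^2\le3|g-g_i|^2+3|g'-g_j|^2+3(j-i)\sum_{i\le k<j}|g_{k+1}-g_k|^2 .
\]
The Euclidean norm of each row and column of a block is at most the operator norm of the block. Summing over the blocks gives
\[
\|[Y,g]\|^2\le C\la^2\sum_i\frac{d_i^2}\delta\iint_{(A_i\cup A_{i+1})^2}|g-g'|^2 .
\]
If $|\varpi|\ge\delta$ on $A_i\cup A_{i+1}$, then $d_i^2/\delta\le C|\kappa|$ there for $\sigma=\sigma'$, because $S(0,0)>0$ and $c_1$ is small. These terms contribute at most $C\la^2\cD(g)$. For the other $i$ we have $d_i\le C\delta$, and they contribute at most $C\la^2\delta^2\|g\|^2$. This proves the lemma in the first admissible case.

Now let $g$ be supported in a compact subset of $\{\om>0\}$. By (A4), there is $c_2>0$ such that $\kappa\ge c_2/\delta$ for $\om$ in this set, $|\om-\om'|\le c_2\delta$ and all $\sigma,\sigma'$. Square the inequality
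\[
2|g_{\rm od}(\om)|\le|g(\om,+)-g(\om',+)|+|g(\om',+)-g(\om,-)|
\]
and average over such $\om'$. This gives $\|g_{\rm od}\|^2\le C\cD(g)$. By symmetry and convexity, $\cD(g_{\rm ev})\le\cD(g)$. We apply the first case to $g_{\rm ev}$, and the bound $\|Y\|\le C\la$ to $\sigma g_{\rm od}$.

If $\delta=1$, then $\|g\|\le\cN_\delta(g)$, and the bound $\|Y\|\le C\la$ suffices. \qed

\section{Proof of Proposition \ref{p:compare}}\label{a:compare}
The exact equation is controlled at high frequencies by the adiabatic invariance of the wave action. We need it in the following deterministic form.

\begin{lemma}\label{l:action}
For every $N$, solutions of \eqref{sys} on the line satisfy
\[
\|w(t)\|^2_{(-1/2)}\le C_N\Big(\|w(0)\|^2_{(-1/2)}+\|w(t)\|^2_{(-N)}+\int_0^t\|w(r)\|^2_{(-N)}dr\Big).
\]
\end{lemma}

\begin{proof}
The coefficients lie in a bounded subset of $C_b^\infty(\RR^2)$. The principal symbol $k\Sigma M$ has the distinct eigenvalues $\pm ck$. By Taylor's decoupling theorem \cite{Tay}, an elliptic pseudodifferential operator of order zero, smooth in $t$, conjugates such a system to a diagonal one modulo smoothing operators. The construction uses only the symbol calculus and division by the gap $2ck$, so its bounds are uniform in $t$, $\ep$ and the realization. Conjugating $\Sigma$ back gives an operator $Q(t)$ of order zero, with principal symbol $\Sigma M/c$. It commutes with $\partial_t+iHM$ modulo smoothing operators.

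Let $\ell(k)$ be smooth, positive and equal to $1/|k|$ for $|k|\ge1$. For two solutions $w,\tilde w$ of \eqref{sys},
\begin{equation}\label{sympl}
\frac d{dt}\lb w,\Sigma\ell(D)\tilde w\rb=i\lb w,[M,D\ell(D)]\tilde w\rb .
\end{equation}
The commutator is smoothing, because $k\ell(k)$ is locally constant for $|k|>1$. Take $\tilde w=Qw$, which is a solution up to a smoothing error. We find that the derivative of $\re\lb w,\Sigma\ell(D)Qw\rb$ is $O(\|w\|^2_{(-N)})$. The operator $\Sigma\ell(D)Q$ has the positive principal symbol $M/(c|k|)$. G{\aa}rding's inequality finishes the proof.
\end{proof}

Our solution is supported in $|z|\le L/4$, so its Sobolev norms on the line and on the circle are uniformly equivalent. Let $|\!|\!|w|\!|\!|_r=\sup_{t\le t_*}(\EE\|w(t)\|^2_{(r)})^{1/2}$. For $r\le0$ this is finite, by \eqref{energy}.

We also need a bound over short times. By \eqref{energy}, the exact propagator over a time at most $10T$ is bounded on mean zero functions in $L^2$. It preserves the form $\lb w,H^{-1}\tilde w\rb$, by \eqref{sympl} with $\ell(k)=1/k$. By duality and interpolation it is bounded in the homogeneous Sobolev norm of order $-1/2$. Hence
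\begin{equation}\label{short}
\|w(r)\|_{(-1/2)}\le CL^{1/2}\|w(r_-)\|_{(-1/2)},\qquad r_-=\max(0,r-10T).
\end{equation}

Duhamel's formula reads
\[
w(t)-U^\flat(t,0)w(0)=-i\int_0^tU^\flat(t,r)\Delta(r)w(r)\,dr,\qquad \Delta=\frac\ep2H\mu\sE-\varpi(H)\widetilde VP .
\]
When $\theta=1$, $\Delta$ is the sum of $\frac\ep2(H-\varpi(H))\mu\sE P$ and $\frac\ep2H\mu\sE(1-P)$. On mean zero functions, the first has output frequencies above $\Lambda$ and the second has input frequencies above $\Lambda$. So for $N\ge2$,
\[
\|\Delta(r)w\|_{(-N)}\le C_N\big(\Lambda^{2-N}+1-\theta(r)\big)\|w\|_{(-1/2)} .
\]
Put $r_+=\min(t,r+10T)$. By Proposition \ref{p:nf}(e) and \eqref{short}, the norm of order $-N$ of the Duhamel integrand is at most
\[
C_NL^{1/2}\,\big\|\lb D\rb^{-N}U^\flat(t,r_+)\lb D\rb^N\big\|\cdot\big(\Lambda^{2-N}+1-\theta(r)\big)\cdot\|w(r_-)\|_{(-1/2)} .
\]
The three factors depend on the noise in disjoint time intervals, so they are independent. We now use \eqref{poly}, the bound $\EE(1-\theta)^2=O(\ep^\infty)$, and $\|w(0)-w^\flat(0)\|=O(\ep^\infty)$. With an exponent $C_1$ that does not depend on $N$,
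\[
|\!|\!|w-w^\flat|\!|\!|_{-N}\le C_N\ep^{-C_1}\Lambda^{2-N}\big(1+|\!|\!|w|\!|\!|_{-1/2}\big).
\]
On the other hand, Lemma \ref{l:action} and \eqref{poly} give, after increasing $C_1$,
\[
|\!|\!|w|\!|\!|_{-1/2}\le C_N\ep^{-C_1}\big(1+|\!|\!|w-w^\flat|\!|\!|_{-N}\big).
\]
Choose $N$ so that $\ep^{-2C_1}\Lambda^{2-N}\to0$. The two inequalities then give $|\!|\!|w|\!|\!|_{-1/2}\le C\ep^{-C_1}$ and $|\!|\!|w-w^\flat|\!|\!|_{-N}\to0$. \qed

\section{Proof of Proposition \ref{p:frozen}}\label{a:frozen}
We work on the same circle, with $\Lambda$ of order $\ep^{-\vartheta}$ and $0<6\vartheta<\min(1,|\alpha|)$. For $t\le\tau\ep^{-2}$ and $\la\in[0,1]$, put
\[
\mu^\la(t,z)=\mu(0,z)+\la\,\ep^{-|\alpha|}\big[\mu(\delta t,z)-\mu(0,z)\big].
\]
The frozen medium is $\la=0$ and the true medium is $\la=\ep^{|\alpha|}$. Both terms are centered, and they are bounded together with their range derivatives. So \eqref{hoeff} holds for them and for any fixed number of range derivatives, with $x=\Lambda$, outside an event of probability $O(\ep^\infty)$. That event can be ignored, because by \eqref{energy} both exact propagators are bounded in $L^2$ for every realization.

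Divide $[0,\tau\ep^{-2}]$ into $O(\Lambda^6)$ windows of length at most $\ep^{-2}\Lambda^{-6}$. On each window, apply Lemma \ref{l:young} as in section \ref{s:nf}, with $\theta=1$ and $\la_0=C\ep\Lambda^2$. We now use the algebra of Lipschitz functions of $\la$, with a norm that includes a fixed number of commutators with $D$. It follows that the truncated propagators across a window are bounded in any given Sobolev norm and are uniformly Lipschitz in $\la$. By Duhamel's formula, for the true and the frozen media they differ from the exact propagators by $O(\ep)$, as maps from mean zero functions in a high enough Sobolev space to $L^2$.

The frozen solution is bounded in every Sobolev norm uniformly in time, since its time derivatives also have conserved energy. So on each window the two exact propagators, applied to the frozen solution, differ by $O(\ep^{|\alpha|}+\ep)$ in $L^2$. A telescoping sum gives a total error $O(\Lambda^6(\ep^{|\alpha|}+\ep))$, which tends to zero. \qed

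\end{document}
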